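\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

\title[Limsup functions in the LIL for discrepancies]{\bf On the possible limsup functions in the law of the iterated logarithm for discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a classical theorem of Philipp, the discrepancy $D_N$ of $(\langle n_k x\rangle)_{k\geq1}$ satisfies a bounded law of the iterated logarithm (LIL) whenever $(n_k)_{k\geq1}$ is lacunary. In contrast to the case of independent random variables, the limsup
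$$
\Sigma(x)=\limsup_{N\to\infty}\frac{N D_N(\langle n_1x\rangle,\dots,\langle n_Nx\rangle)}{\sqrt{2N\log\log N}}
$$
may depend on $x$. Several examples of this phenomenon are known, and it is also known that constant values of $\Sigma$ can be prescribed. In the present paper we determine which functions occur. A measurable periodic function $\Lambda\geq0$ is the limsup function of some increasing sequence of integers if and only if $\Lambda(mx)\leq|m|\Lambda(x)$ almost everywhere for all integers $m\neq0$, and the sequence can then be chosen with gaps $1$ and $2$. For lacunary sequences we solve the problem up to an additive constant: modulo constants, the limsup functions in Philipp's LIL are precisely the bounded even measurable functions. For trigonometric sums with bounded gaps, every non-negative even measurable function is possible.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

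A sequence of positive integers $(n_k)_{k\geq1}$ is called \emph{lacunary} if it satisfies Hadamard's condition
\begin{equation}\label{hadamard}
\frac{n_{k+1}}{n_k}\geq q>1,\qquad k\geq1.
\end{equation}
For such a sequence the fractional parts $\langle n_kx\rangle$ imitate independent, uniformly distributed random variables in many respects. A standard measure for the quality of their distribution is the \emph{discrepancy}
$$
D_N(y_1,\dots,y_N)=\sup_{0\leq a\leq b\leq1}\left|\frac1N\sum_{k=1}^N\mathbf 1_{[a,b)}(y_k)-(b-a)\right|;
$$
restricting the supremum to $a=0$ gives the \emph{star-discrepancy} $D_N^*$. To any increasing sequence $(n_k)_{k\geq1}$ we attach its \emph{limsup function}
$$
\Sigma(x)=\limsup_{N\to\infty}\frac{N D_N(\langle n_1x\rangle,\dots,\langle n_Nx\rangle)}{\sqrt{2N\log\log N}},
$$
and we define $\Sigma^*(x)$ in the same way with $D_N^*$. For independent points both quantities would equal $1/2$ almost surely, by the Chung--Smirnov law of the iterated logarithm (LIL). Philipp~\cite{philipp} showed in 1975 that~\eqref{hadamard} implies
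\begin{equation}\label{philipp}
\frac{1}{4\sqrt2}\leq\Sigma^*(x)\leq\Sigma(x)\leq C_q\qquad\textrm{for almost all $x$.}
\end{equation}
We refer to~\cite{abt} for a survey of lacunary systems, and to~\cite{dt,kn} for discrepancy theory.\\

Philipp's theorem left open what the limsup actually is, and for more than thirty years it was not known whether it has to be constant almost everywhere. Berkes and Philipp~\cite{bp} proved that it can be arbitrarily large if $q$ is close to $1$. Fukuyama~\cite{f08} computed it for geometric progressions, and Aistleitner~\cite{a10} gave Diophantine conditions under which it equals $1/2$. The first sequences with a non-constant limsup were found by Aistleitner~\cite{airr1,airr2} and Fukuyama~\cite{f10}. For $n_k=2^k-1$, Fukuyama and Miyamoto~\cite{fm} showed that $\Sigma$ is constant while $\Sigma^*$ is not.\\

This raises the inverse problem: which functions are limsup functions? The results known to us concern constants. Fukuyama and Watada~\cite{fw} realized every constant $\geq1/2$ by a lacunary sequence; the question of how small the limsup can be under~\eqref{hadamard} is discussed in~\cite{afext}. For sequences with gaps $n_{k+1}-n_k\in\{1,2\}$, Aistleitner and Fukuyama realized first the value $\infty$~\cite{af1} and then every finite constant~\cite{af2}, both for the discrepancy and for trigonometric sums. Berkes, Fukuyama and Nishimura~\cite{bfn} prescribed a constant limsup under smaller normalizations. The purpose of this paper is to treat the inverse problem for arbitrary measurable functions.\\

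We identify $1$-periodic functions with functions on $\T=\R/\Z$. We write $\mu$ for the Lebesgue measure, $\|\cdot\|$ for the norm of $L^2(\T)$, and $e(t)=e^{2\pi it}$; Fourier coefficients are $\hat f(h)=\int_0^1f(t)e(-ht)\,dt$. A measurable function $\Lambda:\T\to[0,\infty]$ will be called \emph{admissible} if for almost all $x$
\begin{equation}\label{adm}
\Lambda(mx)\leq|m|\,\Lambda(x),\qquad m\in\Z\setminus\{0\}.
\end{equation}
The case $m=-1$ says that $\Lambda$ is even. Here and in the statements below, evenness and boundedness are understood up to sets of measure zero.

\begin{theorem}\label{th1}
The limsup function $\Sigma$ of any strictly increasing sequence of positive integers is admissible. Conversely, for every admissible function $\Lambda$ there is a sequence of positive integers $(n_k)_{k\geq1}$ with
$$
n_{k+1}-n_k\in\{1,2\}\qquad\textrm{and}\qquad n_k/k\to1
$$
such that $\Sigma(x)=\Sigma^*(x)=\Lambda(x)$ for almost all $x$.
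\end{theorem}

By Theorem~\ref{th1} and~\eqref{philipp}, the limsup function of a lacunary sequence is admissible and bounded. The converse cannot hold literally, because of the lower bound in~\eqref{philipp}. However, it becomes true after a correction whose size is that of the Chung--Smirnov constant.

\begin{theorem}\label{th2}
Let $\Lambda$ be a bounded admissible function, and let $c>1/2$. Then there is a lacunary sequence of positive integers $(n_k)_{k\geq1}$ such that
$$
\Sigma(x)=\Sigma^*(x)=\sqrt{\Lambda(x)^2+c^2}\qquad\textrm{for almost all $x$.}
$$
\end{theorem}

Together with $\Lambda$, the function $\sqrt{\Lambda^2+2c\Lambda}$ is admissible. Hence $\Lambda+c$ is the limsup function of a lacunary sequence as well. This leads to a complete description of the limsup functions in Philipp's LIL modulo constants.

\begin{corollary}\label{co1}
Let $g:\T\to\R$ be measurable. A constant $C$ and a lacunary sequence with $\Sigma=C+g$ almost everywhere exist if and only if $g$ is even and bounded. The same is true for $\Sigma^*$.
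\end{corollary}

In particular the limsup in Philipp's LIL has no regularity beyond measurability. For instance, Theorem~\ref{th2} with $c^2=1/2$ shows that for \emph{any} measurable set $E=-E$ there is a lacunary sequence whose limsup is $3/2$ almost everywhere on $E$, and $1$ almost everywhere outside $E$.\\

For trigonometric sums the relation~\eqref{adm} between $x$ and its multiples disappears, and only the symmetry remains.

\begin{theorem}\label{th3}
For every even measurable function $\Lambda:\T\to[0,\infty]$ there is a sequence of positive integers $(n_k)_{k\geq1}$ with $n_{k+1}-n_k\in\{1,2\}$ and $n_k/k\to1$ such that
$$
\limsup_{N\to\infty}\frac{\left|\sum_{k=1}^N\cos2\pi n_kx\right|}{\sqrt{2N\log\log N}}=\Lambda(x)\qquad\textrm{for almost all $x$.}
$$
\end{theorem}

We add some comments on the scope of these results. The ratio $q$ in Theorem~\ref{th2} depends only on $c$ and on an upper bound for $\Lambda$; by~\eqref{philipp}, the latter dependence cannot be avoided. While Theorem~\ref{th1} and Corollary~\ref{co1} are exact characterizations, in Theorem~\ref{th2} a gap remains between the necessary and the sufficient condition: it realizes each bounded admissible $\Lambda$ up to an error of at most $\min\{c,c^2/(2\Lambda)\}$, and we do not decide which of these functions can be realized with no error at all. Also, the first assertion of Theorem~\ref{th1} is made for $\Sigma$ only, and not for $\Sigma^*$.\\

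All our sequences are random. For bounded gaps we use two devices of Aistleitner and Fukuyama~\cite{af2}: entire blocks of integers are selected by coin tossing, in a variant of the method of Salem and Zygmund~\cite{sz}, and the shape of the blocks is changed from one long stretch to the next, so that the variance at a given $x$ is large only from time to time. In the lacunary case, the use of additive shifts to make the variance depend on $x$ goes back to the example of Erd\H os and Fortet (see~\cite{kac}), and the use of sets of divisors to make it large goes back to G\'al~\cite{gal} and Berkes--Philipp~\cite{bp}. The main new point is that a large variance can be confined to the vicinity of one prescribed pair of points $\pm z$ and of their preimages under $x\mapsto dx$, without spreading to the multiples of $z$. Under the gap condition this rests on Lemma~\ref{lemmadiv} below.

\section{The probabilistic models}\label{secmodel}

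Let $\F$ be the class of the functions $\mathbf 1_{[a,b)}(\langle t\rangle)-(b-a)$ with $0\leq a\leq b\leq1$, and let $\F^*$ be the subclass with $a=0$. Let $\CC$ be the class whose only element is $\cos2\pi t$. The letter $\G$ stands for any of these three classes. For $f\in\F$ we have
\begin{equation}\label{fbounds}
\|f\|\leq\frac12,\qquad\hat f(0)=0,\qquad|\hat f(h)|\leq\frac1{\pi|h|}\quad(h\neq0).
\end{equation}
We write $f_0\in\F^*$ for the function which belongs to the interval $[0,1/2)$. It satisfies $\|f_0\|=1/2$ and $\hat f_0(h)=1/(\pi ih)$ for odd $h$.\\

We work with two kinds of models. Each of them consists of random sums $S_N(x,f)$ on a probability space $(\Omega,\mathcal A,\p)$, a period $P$, and a variance function $v(x,f)$.\\

\emph{Models of the first kind.} Let $B\subset\{1,\dots,L\}$ be a non-empty set which contains no two consecutive integers, and let $p\in[0,1/2]$. Let $\xi_1,\xi_2,\dots$ be independent, with $\p(\xi_k=1)=p$ and $\p(\xi_k=0)=1-p$. We put $P=2L$ and
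$$
\M=\bigcup_{k\geq1:~\xi_k=1}(kP+B),\qquad S_N(x,f)=\sum_{n\in\M,~n\leq N}f(nx).
$$
The variance function is
\begin{equation}\label{v1}
v(x,f)=\frac{p(1-p)|B|^2}{2L}\,\|g\|^2,\qquad\textrm{where}\quad g(t)=\frac1{|B|}\sum_{a\in B}f(t+ax).
\end{equation}
The set $\M$ will later be \emph{removed} from the positive integers.\\

\emph{Models of the second kind.} Let $U_1,\dots,U_J$ be finite non-empty sets of positive integers, and let $\nu_1,\dots,\nu_J$ be probability measures on $\{1,\dots,L\}$. Put $P=J|U_1|\cdots|U_J|$. We cut $\{1,\dots,P\}$ into blocks of consecutive indices, such that for each $j$ there are $P/(J|U_j|)$ blocks of \emph{type} $j$, each of length $|U_j|$. This pattern is repeated with period $P$. If a block of type $j$ begins at the index $i$, then the terms $n_k$ in this block are
$$
uM_i+a_{i,u},\qquad u\in U_j,
$$
listed according to the size of $u$. Here $M_i$ is uniformly distributed on the integers in $(2^{i^2},2^{i^2+1}]$, the shifts $a_{i,u}$ have distribution $\nu_j$, and all these random variables are independent. We put $S_N(x,f)=\sum_{k\leq N}f(n_kx)$. With the notation
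$$
W_U(g)=\frac1{|U|}\Big\|\sum_{u\in U}g(u\,\cdot)\Big\|^2,\qquad Q(g_1,\dots,g_J)=\frac1J\sum_{j=1}^J\left(W_{U_j}(g_j)-\|g_j\|^2\right),
$$
the variance function is
\begin{equation}\label{v2}
v(x,f)=\|f\|^2+Q(g_1,\dots,g_J),\qquad\textrm{where}\quad g_j(t)=\sum_{a=1}^L\nu_j(a)f(t+ax).
\end{equation}
Observe that $Q$ does not change if all $g_j$ are replaced by $g_j(d\,\cdot)$, for an integer $d\neq0$.\\

For a model of either kind we set
$$
\sigma_\G(x)=\sup_{f\in\G}\sqrt{v(x,f)}.
$$
This function is bounded, and it is lower semicontinuous since $v(x,f)$ is continuous in $x$. It will turn out to be the limsup in the LIL for the model.\\

It remains to explain how a model is made sensitive to a given irrational number $z$. By a \emph{weight} we mean a non-negative trigonometric polynomial $\rho$ with $\hat\rho(0)=1$. Let $K_L(y)=L^{-1}\sum_{a=1}^Le(ay)$. We say that probability measures $\nu_L$ on $\{1,\dots,L\}$ are \emph{tuned} to $(\rho,z)$ if
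\begin{equation}\label{tuned}
\sup_{y\in\T}\left|\sum_{a=1}^L\nu_L(a)e(ay)-\sum_{m\in\Z}\hat\rho(m)K_L(y-mz)\right|\to0\qquad\textrm{as $L\to\infty$.}
\end{equation}
Such measures exist. Indeed,
\begin{equation}\label{expand}
\frac1L\sum_{a=1}^L\rho(-az)e(ay)=\sum_m\hat\rho(m)K_L(y-mz),
\end{equation}
and for $y=0$ this tends to $1$; so we may take $\nu_L(a)$ proportional to $\rho(-az)$.\\

Roughly speaking, a suitably tuned model has a function $\sigma_\G$ which stays below the desired limsup function and touches it at $z$. We cover most of the circle by finitely many such narrow peaks, repeat this with increasing accuracy, and run the resulting models one after the other, each for a very long time. Section~\ref{prel} lists the known results which we use. The peaks are constructed in Section~\ref{secvar}. In Section~\ref{secrandom} we prove the LIL for a single model and for a succession of models, and Section~\ref{secproofs} completes the proofs.

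\section{Preliminaries}\label{prel}

The first two lemmas are standard; see~\cite{dt,kn}. Since an arc of $\T$ is either an interval or the complement of an interval, the supremum in the definition of $D_N$ may be extended over all arcs, with any convention for the endpoints. In particular $D_N$ is invariant under translations of $\T$.

\begin{lemma}[Khinchin]\label{lemmakh}
For almost all $x$ we have $ND_N(\langle x\rangle,\dots,\langle Nx\rangle)=\mathcal O((\log N)^2)$ as $N\to\infty$.
\end{lemma}

\begin{lemma}[Koksma's inequality]\label{lemmakok}
If $F$ has bounded variation on $[0,1]$, then for all $y_1,\dots,y_N\in[0,1)$
$$
\left|\frac1N\sum_{k=1}^NF(y_k)-\int_0^1F(t)\,dt\right|\leq\left(\textup{Var}_{[0,1]}F\right)D_N(y_1,\dots,y_N).
$$
\end{lemma}

The next lemma is the uniformly bounded case of Kolmogorov's LIL in Banach spaces, due to Ledoux and Talagrand~\cite[Theorem 8.2]{lt}. From now on we write $\varphi(N)=\sqrt{2N\log\log N}$ for $N\geq3$, and $\varphi(N)=\varphi(3)$ for $N<3$.

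\begin{lemma}\label{lemmalt}
Let $\mathcal D$ be a countable set, and let $(X_k(f))_{f\in\mathcal D}$, $k\geq1$, be independent families of centered random variables, all bounded by the same constant. Put
$$
s_n^2=\sup_{f\in\mathcal D}\sum_{k=1}^n\E X_k(f)^2,\qquad Z_n=\sup_{f\in\mathcal D}\left|\sum_{k=1}^nX_k(f)\right|.
$$
If $s_n\to\infty$ and $Z_n/\varphi(s_n^2)\to0$ in probability, then $\limsup_{n\to\infty}Z_n/\varphi(s_n^2)=1$ almost surely.
\end{lemma}

\section{Variance functions}\label{secvar}

This section contains four lemmas, whose proofs follow after the statements. The first one locates all the points $x$ at which a tuned model is in resonance.

\begin{lemma}\label{lemmares}
Let $x,z$ be irrational, and let $x_L\to x$ along some sequence of integers $L\to\infty$. For $1\leq j\leq J$ let $\rho_j$ be a weight, let $\nu_{j,L}$ be tuned to $(\rho_j,z)$, and put $g_{j,L}(t)=\sum_a\nu_{j,L}(a)f(t+ax_L)$. Along a subsequence one of the following alternatives holds, with convergence in $L^2$, uniformly for $f\in\F\cup\CC$.
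\begin{enumerate}
\item[(i)] $g_{j,L}\to0$ for all $j$.
\item[(ii)] There are integers $d\neq0$ and $m\geq1$ with $dx=mz$ in $\T$, and a probability measure $\kappa$ on $\T$, all independent of $j$ and $f$, such that $g_{j,L}\to G_j(d\,\cdot)$, where
$$
\hat G_j(k)=\hat f(kd)\,\hat\rho_j(km)\,\hat\kappa(k),\qquad k\in\Z.
$$
\end{enumerate}
If $x_L=z$ for all $L$, then $g_{j,L}\to f*\rho_j$ along the full sequence.
\end{lemma}

The second lemma provides blocks which respond strongly to $m=1$, and hardly at all to any $m\geq2$.

\begin{lemma}\label{lemmadiv}
Let $A>0$ and $\eta>0$. There exist finite sets $U_1,\dots,U_J$ of positive integers and weights $\rho_1,\dots,\rho_J$ with the following properties.
\begin{enumerate}
\item[(a)] For every $j$ we have $W_{U_j}(f_0*\rho_j)\geq A$ and $\|f_0*\rho_j\|^2\leq\eta$.
\item[(b)] Let $m\geq1$, and let $G_1,\dots,G_J$ be functions of mean zero such that $|\hat G_j(k)|\leq|\hat\rho_j(km)|/(\pi|k|)$ for $k\neq0$. Then
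$$
\frac1J\sum_{j=1}^JW_{U_j}(G_j)\leq\begin{cases}A+\eta&\textrm{if $m=1$,}\\ \eta&\textrm{if $m\geq2$.}\end{cases}
$$
\end{enumerate}
\end{lemma}

In the remaining two lemmas $K\subset\T$ is a compact set of irrational numbers, $\Lambda:K\to[0,\infty)$ is continuous, $\ve>0$, and $z\in K$. We consider the condition
\begin{equation}\label{local}
\Lambda(z)\leq|d|\,\Lambda(x)\qquad\textrm{whenever $x\in K$, $d\in\Z$ and $dx=z$.}
\end{equation}

\begin{lemma}\label{lemmapeak1}
If~\eqref{local} holds, then there is a model of the first kind with $|B|\leq\ve L$ such that
$$
\sigma_\F\leq\Lambda+\ve\quad\textrm{on $K$},\qquad\sigma_{\F^*}(z)>\Lambda(z)-\ve.
$$
If~\eqref{local} is assumed only for $d=-1$, then the same statement holds with $\sigma_\CC$ in place of both $\sigma_\F$ and $\sigma_{\F^*}$.
\end{lemma}

\begin{lemma}\label{lemmapeak2}
Let $c>1/2$ and $\Theta=\sqrt{\Lambda^2+c^2}$, and suppose that $\Theta^2\leq A$ on $K$. If~\eqref{local} holds, then there is a model of the second kind such that
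$$
\sigma_\F\leq\Theta+\ve\quad\textrm{on $K$},\qquad\sigma_{\F^*}(z)>\Theta(z)-\ve.
$$
Its sets $U_1,\dots,U_J$ depend only on $A$ and $c$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemmares}]
By~\eqref{tuned} we have
$$
\hat g_{j,L}(h)=\hat f(h)\left(\sum_{l}\hat\rho_j(l)K_L(hx_L-lz)+o(1)\right),
$$
where the sum is finite. Since $|\hat g_{j,L}(h)|\leq|\hat f(h)|\leq1/|h|$ for $h\neq0$, and $\hat f(0)=0$, it suffices to find the limit of the bracket for each fixed $h\neq0$. Consider the group
$$
\Gamma=\{(h,l)\in\Z^2:~hx=lz\textrm{ in }\T\}.
$$
If $(h,l)\notin\Gamma$, then $K_L(hx_L-lz)\to0$. Thus (i) holds if $\Gamma$ is trivial. As $x$ and $z$ are irrational, $\Gamma$ meets the coordinate axes only at the origin, and so it cannot have rank two. Hence a non-trivial $\Gamma$ is generated by one pair $(d,m)$ with $d\neq0$ and $m\geq1$. In this case let $\beta_L=dx_L-mz$, and let $\kappa_L$ be the average of the point masses at $-a\beta_L$, $1\leq a\leq L$. Then $K_L(k\beta_L)=\hat\kappa_L(k)$. Along a subsequence $\kappa_L$ converges weakly to a probability measure $\kappa$. The bracket then tends to $\hat\rho_j(km)\hat\kappa(k)$ if $h=kd$, and to $0$ if $d\nmid h$. This is (ii). Finally, if $x_L=z$, then $(d,m)=(1,1)$ and $\beta_L=0$, which gives the last assertion.
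\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemmadiv}]
Put $A'=A+\eta/2$ and fix $J\geq14A'/\eta$. We construct $U_j$ and $\rho_j$ inductively, together with numbers $1=T_0<T_1<\dots<T_J$, where $T_j$ is the degree of $\rho_j$. Given $T_{j-1}$, choose an integer $R\geq3$ so large that
\begin{equation}\label{Rchoice}
2A'\sum_{|l|\geq(R-1)/T_{j-1}}\frac1{l^2}\leq\frac\eta2.
\end{equation}
The sum of the reciprocals of the primes $\equiv1\pmod R$ diverges. So there is a finite set $\mathcal P$ of such primes for which
$$
E=\prod_{p\in\mathcal P}\left(1-\frac1p\right)^{-1}\qquad\textrm{satisfies}\qquad s:=\frac{\pi\sqrt{2A'}}{E}\leq\min\{1,\sqrt\eta\}.
$$
Let $\mathcal H$ be the set of positive integers all of whose prime factors lie in $\mathcal P$. Every $h\in\mathcal H$ is odd and $\equiv1\pmod R$, and $\sum_{h\in\mathcal H}1/h=E$. With two large integers $r$ and $n$, we let $U_j$ be the set of divisors of $\prod_{p\in\mathcal P}p^r$, and we put
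$$
\rho_j(t)=1-s+s\,(1+\cos2\pi t)\sum_{|l|<n}\left(1-\frac{|l|}n\right)e(lRt).
$$
This is a weight, because the Fej\'er kernel is non-negative and $R\geq3$. For $k\neq0$ we have
\begin{equation}\label{gamma}
0\leq\hat\rho_j(k)\leq s\gamma(k),\qquad\textrm{where}\quad\gamma(k)=\begin{cases}1&\textrm{if $k\equiv0\pmod R$,}\\1/2&\textrm{if $k\equiv\pm1\pmod R$,}\\0&\textrm{otherwise,}\end{cases}
\end{equation}
and $\hat\rho_j(k)\to s\gamma(k)$ as $n\to\infty$.\\

We first verify (a). By~\eqref{gamma} we have $\|f_0*\rho_j\|^2\leq s^2\leq\eta$. All divisors of an element $w\in U_j$ belong to $U_j$. Hence the Fourier coefficient of the real function $\sum_{u\in U_j}(f_0*\rho_j)(u\,\cdot)$ at $w$ equals $\sum_{h|w}\hat\rho_j(h)/(\pi ih)$. Keeping only the frequencies $\pm w$ with $w\in U_j$ in Parseval's identity, and then using the Cauchy--Schwarz inequality, we get
$$
\liminf_{n\to\infty}W_{U_j}(f_0*\rho_j)\geq\frac2{|U_j|}\sum_{w\in U_j}\Bigg(\frac s{2\pi}\sum_{h|w}\frac1h\Bigg)^2\geq\frac{s^2}{2\pi^2}\Bigg(\frac1{|U_j|}\sum_{w\in U_j}\sum_{h|w}\frac1h\Bigg)^2.
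$$
As $r\to\infty$, the proportion of elements of $U_j$ divisible by a fixed $h\in\mathcal H$ tends to $1$. Thus the right-hand side tends to $s^2E^2/(2\pi^2)=A'>A$. We fix $r$, and then $n$, so large that (a) holds and $T_j>T_{j-1}$. This completes the construction.\\

We turn to (b). Every non-zero integer has a unique representation $lh$, where $h\in\mathcal H$ and $l$ has no prime factor in $\mathcal P$. Accordingly,
$$
\sum_{u\in U_j}G_j(ut)=\sum_l\sum_{h\in\mathcal H}\hat G_j(lh)\sum_{u\in U_j}e(lhut).
$$
Since $U_j\subset\mathcal H$, the terms belonging to different $l$ are orthogonal, and each innermost sum has norm $|U_j|^{1/2}$. Moreover $\gamma(mlh)=\gamma(ml)$. Therefore
\begin{equation}\label{Wupper}
W_{U_j}(G_j)\leq\sum_l\Bigg(\sum_{h\in\mathcal H}\frac{s\gamma(ml)}{\pi|l|h}\Bigg)^2\leq2A'\sum_{l\neq0}\frac{\gamma(ml)^2}{l^2}.
\end{equation}
If $m|l|\geq2$ and $\gamma(ml)\neq0$, then $m|l|\geq R-1$. For $m=1$ the terms $l=\pm1$ contribute $A'$ to the right-hand side of~\eqref{Wupper}. For $m>T_j$ the function $G_j$ vanishes. Using~\eqref{Rchoice} and $2\pi^2/3<7$, we arrive at
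$$
W_{U_j}(G_j)\leq\begin{cases}A'+\eta/2&\textrm{if $m=1$,}\\ \eta/2&\textrm{if $2\leq m\leq T_{j-1}$,}\\7A'&\textrm{if $T_{j-1}<m\leq T_j$,}\\0&\textrm{if $m>T_j$.}\end{cases}
$$
This settles $m=1$. A given $m\geq2$ falls under the third case for at most one $j$, so the average over $j$ is at most $\eta/2+7A'/J\leq\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemmapeak1}]
Let $\rho(t)=1+\cos2\pi t$. We begin by finding sets $B_L$ whose uniform distributions are tuned to $(\rho,z)$. For large $L$, select each $a\in\{1,\dots,L\}$ independently with probability $L^{-1/3}\rho(-az)$. For fixed $y$, Hoeffding's inequality shows that the sum of $e(ay)$ over the selected $a$ deviates from its mean by more than $L^{3/5}$ with probability at most $4\exp(-L^{1/5})$. We apply this at the points $y=i/L^2$, $1\leq i\leq L^2$. The sum and its mean have derivatives bounded by $2\pi L^2$, so with probability tending to one the deviation is $\mathcal O(L^{3/5})$ for all $y$. The expected number of pairs of consecutive selected integers is at most $4L^{1/3}$, so with probability tending to one there are at most $L^{3/5}$ such pairs. We fix an outcome with both properties and delete the larger member of each pair. By~\eqref{expand}, the remaining set $B_L$ satisfies
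$$
\sum_{a\in B_L}e(ay)=L^{2/3}\sum_m\hat\rho(m)K_L(y-mz)+\mathcal O(L^{3/5})
$$
uniformly in $y$. Taking $y=0$ we see that $|B_L|\sim L^{2/3}$, and~\eqref{tuned} follows. In particular $|B_L|\leq\ve L$ for large $L$.\\

Since $|B_L|^2/L\to\infty$, for large $L$ we can choose $p$ in such a way that the factor in front of $\|g\|^2$ in~\eqref{v1} equals $2\pi^2\Lambda(z)^2$. Denote the resulting variance function by $v_L$. We have $\|f_0*\rho\|^2=1/(2\pi^2)$, so Lemma~\ref{lemmares} gives $v_L(z,f_0)\to\Lambda(z)^2$. This proves the lower bound at $z$ for all large $L$.

Suppose that the upper bound fails for infinitely many $L$, at points $x_L\in K$. We may assume that $x_L\to x\in K$ and that one of the alternatives of Lemma~\ref{lemmares} holds. Since $\Lambda(x_L)\to\Lambda(x)$, we obtain a contradiction if we show that
\begin{equation}\label{claim1}
\limsup_{L\to\infty}~\sup_{f\in\F}v_L(x_L,f)\leq\Lambda(x)^2.
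\end{equation}
In case (i), and in case (ii) with $m\geq2$, the left-hand side is zero. In case (ii) with $m=1$ we have $dx=z$, and only the coefficients with $k=\pm1$ can be non-zero. By~\eqref{fbounds} each has modulus at most $1/(2\pi|d|)$. Hence the left-hand side of~\eqref{claim1} is at most $\Lambda(z)^2/d^2$, and~\eqref{local} yields~\eqref{claim1}.

For $f(t)=\cos2\pi t$ we have $\|f*\rho\|^2=1/8$, and we choose the factor $8\Lambda(z)^2$ instead. Now the limit function in Lemma~\ref{lemmares} vanishes unless $m=|d|=1$, in which case its squared norm is at most $1/8$. So the same argument applies, and it uses~\eqref{local} only for $d=\pm1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemmapeak2}]
Put $\eta=c^2-1/4$, and take $U_j$ and $\rho_j$ from Lemma~\ref{lemmadiv}. For $0\leq\tau\leq1$ let
$$
V(\tau)=\max_{f,\kappa}\left(\|f\|^2+\tau^2Q(f*\rho_1*\kappa,\dots,f*\rho_J*\kappa)\right),
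$$
where $f$ runs through $\F$ and $\kappa$ through the probability measures on $\T$. The maximum exists by compactness, and $V$ is continuous. We have $V(0)=1/4<\Theta(z)^2$. Now let $f=f_0$ and let $\kappa$ be the point mass at $0$. Property (a) and the inequality $\|f_0*\rho_j\|\leq\|f_0\|$ give
\begin{equation}\label{Vlower}
V(\tau)\geq\frac14+\tau^2(A-\eta)\qquad\textrm{and}\qquad V(1)\geq A.
\end{equation}
Hence we can fix $\tau\in(0,1]$ with $V(\tau)=\Theta(z)^2$. Since $\Theta(z)^2=\Lambda(z)^2+1/4+\eta$, it follows from~\eqref{Vlower} that
\begin{equation}\label{taubound}
\tau^2(A+\eta)\leq\Lambda(z)^2+3\eta.
\end{equation}
Let $(f_1,\kappa_1)$ be a pair at which $V(\tau)$ is attained. A translation of $f_1$ can be absorbed into $\kappa_1$, so we may assume that $f_1\in\F^*$. Define the weights
$$
\tilde\rho_j=1-\tau+\tau\,\rho_j*\kappa_1,
$$
choose measures $\nu_{j,L}$ tuned to $(\tilde\rho_j,z)$, and let $v_L$ be the variance function~\eqref{v2} of the corresponding model. By the last assertion of Lemma~\ref{lemmares} we have $v_L(z,f_1)\to V(\tau)=\Theta(z)^2$. This gives the lower bound at $z$ for all large $L$.\\

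As in the previous proof, the upper bound follows for all large $L$ once we know that
\begin{equation}\label{claim2}
\limsup_{L\to\infty}~\sup_{f\in\F}v_L(x_L,f)\leq\Theta(x)^2=\Lambda(x)^2+\frac14+\eta
\end{equation}
whenever $x_L\to x\in K$ and one of the alternatives of Lemma~\ref{lemmares} holds. In case (i) the left-hand side is $1/4$. In case (ii), $v_L(x_L,f)$ converges uniformly in $f$ to
\begin{equation}\label{limit}
\|f\|^2+Q(G_1,\dots,G_J),\qquad\textrm{where}\quad\hat G_j(k)=\tau\hat f(kd)\,\hat\rho_j(km)\,\hat\kappa_1(km)\,\hat\kappa(k).
\end{equation}
By~\eqref{fbounds}, the functions $|d|G_j/\tau$ satisfy the hypothesis of (b). There are three possibilities.

If $m\geq2$, then (b) shows that~\eqref{limit} is at most $1/4+\eta$.

If $m=1$ and $|d|\geq2$, then $dx=z$. By (b),~\eqref{taubound} and~\eqref{local}, the quantity~\eqref{limit} is at most
$$
\frac14+\frac{\tau^2(A+\eta)}{d^2}\leq\frac14+\frac{\Lambda(z)^2+3\eta}{d^2}\leq\frac14+\Lambda(x)^2+\eta.
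$$

If $m=1$ and $|d|=1$, then $G_j=\tau f(d\,\cdot)*\rho_j*(\kappa_1*\kappa)$, and $f(d\,\cdot)$ agrees almost everywhere with a function in $\F$ of the same norm as $f$. By the definition of $V$, the quantity~\eqref{limit} is at most $V(\tau)=\Theta(z)^2$, and $\Theta(z)\leq\Theta(x)$ by~\eqref{local}.

Thus~\eqref{claim2} holds in all cases.
\end{proof}

\section{Random sequences}\label{secrandom}

We now pass from variances to the LIL. We regard the sums as functions on the probability space $(\T\times\Omega,\mu\times\p)$, and we abbreviate $|S_N|_\G=\sup_{f\in\G}|S_N(x,f)|$.

\begin{lemma}\label{lemmalil}
For a model of either kind, $|S_N|_\G/\varphi(N)$ tends to zero in measure on $\T\times\Omega$, and
$$
\limsup_{N\to\infty}\frac{|S_N|_\G}{\varphi(N)}=\sigma_\G(x)\qquad\textrm{almost everywhere on $\T\times\Omega$.}
$$
\end{lemma}

\begin{proof}
By Fubini's theorem and dominated convergence, it is enough to prove the corresponding statements on $\Omega$ for each $x$ such that the estimate of Lemma~\ref{lemmakh} holds for $x$ and for $Px$. The families $Y_k(f)=S_{kP}(x,f)-S_{(k-1)P}(x,f)$, $k\geq1$, are independent and bounded by $P$. We claim that, uniformly in $f\in\G$,
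\begin{equation}\label{moments}
\sum_{k=1}^n\E Y_k(f)=o(\sqrt n)\qquad\textrm{and}\qquad\sum_{k=1}^n\V Y_k(f)=nP\,v(x,f)+o(n).
\end{equation}
In a model of the first kind we have $Y_{k+1}(f)=\xi_k|B|\,g(kPx)$, with $g$ as in~\eqref{v1}. The variations of $g$ and $g^2$ are bounded uniformly in $f$, so~\eqref{moments} follows from Lemmas~\ref{lemmakh} and~\ref{lemmakok}.

In a model of the second kind, a block of type $j$ beginning at the index $i$ contributes $H(M_ix)$, where $H(t)=\sum_{u\in U_j}f(ut+a_{i,u}x)$. The function $H$ has mean zero, and the variations of $H$ and $H^2$ are bounded in terms of $U_j$. The points $\langle Mx\rangle$ with $2^{i^2}<M\leq2^{i^2+1}$ have discrepancy $\mathcal O(2^{-i})$. Conditioning on the shifts and applying Lemma~\ref{lemmakok}, we obtain
$$
\E H(M_ix)=\mathcal O(2^{-i}),\qquad\E H(M_ix)^2=\E\|H\|^2+\mathcal O(2^{-i}).
$$
Since the shifts are independent,
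$$
\E\|H\|^2=|U_j|\,\|f\|^2+\sum_{u\neq u'}\int_0^1g_j(ut)g_j(u't)\,dt=|U_j|\left(\|f\|^2+W_{U_j}(g_j)-\|g_j\|^2\right).
$$
Different blocks are independent, and each type occupies $P/J$ indices of a period. This proves~\eqref{moments}.\\

Put $X_k(f)=Y_k(f)-\E Y_k(f)$. We apply Lemma~\ref{lemmalt}, with $\mathcal D=\CC$ if $\G=\CC$, and otherwise with $\mathcal D$ the set of functions in $\G$ whose intervals have rational endpoints. Every function in $\G$ is a bounded pointwise limit of functions in $\mathcal D$, so this restriction changes none of our suprema. We show that $\E Z_n=\mathcal O(\sqrt n)$. For $\G=\CC$ this follows from~\eqref{moments}. Otherwise, write
$$
Y_k(f)=\sum_{i=1}^P\delta_{k,i}f(y_{k,i})
$$
with random $\delta_{k,i}\in\{0,1\}$ and $y_{k,i}\in[0,1)$. Let $r_1,r_2,\dots$ be independent fair signs, independent of the model. By symmetrization,
$$
\E Z_n\leq2\sum_{i=1}^P\E\sup_{f\in\mathcal D}\left|\sum_{k=1}^nr_k\delta_{k,i}f(y_{k,i})\right|.
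$$
Fix $i$, condition on the model, and arrange the indices $k\leq n$ according to the size of $y_{k,i}$. The supremum is at most three times the largest modulus of a partial sum of the $r_k\delta_{k,i}$ in this order. By Doob's inequality its expectation is at most $6\sqrt n$. Hence $\E Z_n\leq12P\sqrt n$.

For $nP\leq N<(n+1)P$ we have $|S_N|_\G=Z_n+o(\sqrt n)$ by~\eqref{moments}, so the convergence in measure follows. Also $s_n^2/(nP)\to\sigma_\G(x)^2$. If $\sigma_\G(x)>0$, then $\varphi(s_n^2)\sim\sigma_\G(x)\varphi(N)$, and Lemma~\ref{lemmalt} gives the value of the limsup. If $\sigma_\G(x)=0$, we add to $\mathcal D$ one further element, at which $X_k$ takes the value $\ve r_k$. Then Lemma~\ref{lemmalt} shows that the limsup is at most $\ve$, for every $\ve>0$.
\end{proof}

Next let a sequence of models be given, all on the same space $\Omega$, with sums $S_N^{(j)}$ and functions $\sigma_\G^{(j)}$, $j\geq1$. For integers $0=N_0<N_1<\cdots$ we define the \emph{spliced sums} by $S_0=0$ and
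\begin{equation}\label{splice}
S_N=S_{N_{j-1}}+S_N^{(j)}-S_{N_{j-1}}^{(j)},\qquad N_{j-1}<N\leq N_j.
\end{equation}
In other words, in the range $(N_{j-1},N_j]$ we use the summands of the $j$-th model.

\begin{lemma}\label{lemmasplice}
If each $N_j$ is sufficiently large in terms of $N_1,\dots,N_{j-1}$ and the models, then for each of the three classes $\G$ the spliced sums satisfy
$$
\limsup_{N\to\infty}\frac{|S_N|_\G}{\varphi(N)}=\limsup_{j\to\infty}\sigma_\G^{(j)}(x)\qquad\textrm{almost everywhere on $\T\times\Omega$.}
$$
\end{lemma}

\begin{proof}
For $N_{j-1}<N\leq N_j$ we have $S_N=S_N^{(j)}+\Delta_j$, where $\Delta_j=S_{N_{j-1}}-S_{N_{j-1}}^{(j)}$. Note that
$$
|\Delta_j|_\G\leq2N_{j-1}\qquad\textrm{and}\qquad\Delta_{j+1}=\Delta_j+S_{N_j}^{(j)}-S_{N_j}^{(j+1)}.
$$
By Lemma~\ref{lemmalil}, if $N_j$ is large enough, then outside a set of measure $2^{-j}$ the following inequalities hold for all three classes:
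\begin{align*}
|\Delta_{j+1}|_\G&\leq\varphi(N_j)/j,\\
|S_N^{(j+1)}|_\G&\leq\big(\sigma_\G^{(j+1)}(x)+1/j\big)\varphi(N)&&\textrm{for all $N>N_j$,}\\
|S_N^{(j)}|_\G&\geq\big(\sigma_\G^{(j)}(x)-1/j\big)\varphi(N)&&\textrm{for some $N\in(N_{j-1},N_j]$.}
\end{align*}
The first of them comes from the convergence in measure, and the other two from the value of the limsup. By the Borel--Cantelli lemma, almost everywhere they hold for all large $j$. Then
$$
\max_{N_{j-1}<N\leq N_j}\frac{|S_N|_\G}{\varphi(N)}=\sigma_\G^{(j)}(x)+\mathcal O(1/j),
$$
and the lemma follows.
\end{proof}

\section{Proof of the theorems}\label{secproofs}

\begin{proof}[Proof of Theorem~\ref{th1}]
The preimage of an interval under the map $t\mapsto mt$ of $\T$ consists of $|m|$ disjoint arcs, whose total length is the length of the interval. Consequently
$$
D_N(\langle my_1\rangle,\dots,\langle my_N\rangle)\leq|m|\,D_N(y_1,\dots,y_N),
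$$
which shows that $\Sigma$ is admissible.\\

Conversely, let $\Lambda$ be admissible, and put $\Lambda_r=\min\{\Lambda,r\}$ for $r\geq1$. At every point where $\Lambda$ satisfies~\eqref{adm}, so does $\Lambda_r$. By Lusin's theorem there is a compact set $K^{(r)}$ with $\mu(K^{(r)})>1-2^{-r}$ on which $\Lambda_r$ is continuous, and which consists of irrational numbers satisfying~\eqref{adm}. Then~\eqref{local} holds for $\Lambda_r$ and every $z\in K^{(r)}$. For each such $z$, Lemma~\ref{lemmapeak1} with $\ve=1/r$ provides a model. By lower semicontinuity, this model satisfies $\sigma_{\F^*}>\Lambda_r-1/r$ on a neighborhood of $z$ in $K^{(r)}$. Finitely many of these neighborhoods cover $K^{(r)}$. We thus obtain a finite collection of models for which
\begin{equation}\label{cover}
\Lambda_r-\frac1r\leq\max\sigma_{\F^*}\leq\max\sigma_\F\leq\Lambda_r+\frac1r\qquad\textrm{on $K^{(r)}$,}
\end{equation}
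the maxima being taken over the collection. We list the collections for $r=1,2,\dots$ one after the other. Almost every $x$ lies in all but finitely many of the sets $K^{(r)}$, so the resulting sequence of models satisfies
\begin{equation}\label{limsups}
\limsup_{j\to\infty}\sigma_{\F^*}^{(j)}(x)=\limsup_{j\to\infty}\sigma_\F^{(j)}(x)=\Lambda(x)\qquad\textrm{for almost all $x$.}
\end{equation}

Let $\M_j$ be the random set of the $j$-th model. Because $|B|\leq L/r$ in the $r$-th collection, there are numbers $\ve_j\to0$ such that $\#(\M_j\cap[1,N])\leq\ve_jN$ for all $N$. Choose $N_j$ as in Lemma~\ref{lemmasplice}, divisible by the period of the $j$-th model, and such that $N_j/N_{j-1}\to\infty$. The spliced sums are the sums over the set
$$
\M=\bigcup_{j\geq1}\big(\M_j\cap(N_{j-1},N_j]\big).
$$
No $\M_j$ contains two consecutive integers, and $N_j\notin\M_j$. Hence $\M$ contains no two consecutive integers. For $N_{j-1}<N\leq N_j$ we have
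$$
\#(\M\cap[1,N])\leq N_{j-2}+(\ve_{j-1}+\ve_j)N=o(N).
$$
By Lemma~\ref{lemmasplice},~\eqref{limsups} and Fubini's theorem, we can fix $\omega\in\Omega$ such that, for $\G=\F$ and $\G=\F^*$, the limsup of $|S_N|_\G/\varphi(N)$ equals $\Lambda(x)$ for almost all $x$.

Let $(n_k)_{k\geq1}$ be the increasing sequence of all positive integers outside $\M$. Then $n_{k+1}-n_k\in\{1,2\}$ and $n_k/k\to1$, and
$$
\sum_{k=1}^Nf(n_kx)=\sum_{n=1}^{n_N}f(nx)-S_{n_N}(x,f).
$$
For almost all $x$ the first sum on the right is $\mathcal O((\log N)^2)$, uniformly in $f$, by Lemmas~\ref{lemmakh} and~\ref{lemmakok}. Furthermore $\varphi(n_N)\sim\varphi(N)$, and since the gaps are bounded, the limsup of $|S_n|_\G/\varphi(n)$ along $n=n_N$ is the same as along all $n$. Taking the supremum over $\F$ and over $\F^*$, we conclude that $\Sigma=\Sigma^*=\Lambda$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
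Let $\Theta=\sqrt{\Lambda^2+c^2}$, and fix $A$ such that $\Theta^2\leq A$ almost everywhere. Choose compact sets $K^{(r)}$ as above, on which $\Lambda$ is continuous and $\Theta^2\leq A$. Using Lemma~\ref{lemmapeak2} in place of Lemma~\ref{lemmapeak1}, we obtain~\eqref{cover} with $\Theta$ in place of $\Lambda_r$. This gives a sequence of models of the second kind which satisfies~\eqref{limsups} with $\Theta$ in place of $\Lambda$. All these models have the same sets $U_1,\dots,U_J$, and hence the same period $P$. We take the numbers $N_j$ in Lemma~\ref{lemmasplice} to be multiples of $P$, and for $N_{j-1}<k\leq N_j$ we let $n_k$ be the $k$-th term of the $j$-th model. Then the spliced sums~\eqref{splice} are the sums $\sum_{k\leq N}f(n_kx)$. By Lemma~\ref{lemmasplice} and Fubini's theorem, for almost every $\omega$ we have $\Sigma=\Sigma^*=\Theta$ almost everywhere.

It remains to secure~\eqref{hadamard}. Fix $q\in(1,2)$ smaller than all quotients $u'/u$, where $u<u'$ lie in the same one of the sets $U_1,\dots,U_J$, and let $u_0$ be the largest element of these sets. In the $j$-th model the shifts are bounded by some number $L_j$. Two consecutive terms inside a block beginning at the index $i$ therefore have ratio at least $u'M_i/(uM_i+L_j)$. This exceeds $q$ if $i$ is large in terms of $L_j$. All terms of this block are at most $u_02^{i^2+1}+L_j$, while the first term of the next block, to whichever model it belongs, exceeds $2^{(i+1)^2}$. So this ratio also exceeds $q$ if $i$ is large in terms of $L_j$. The $j$-th model is used only for indices beyond $N_{j-1}$, and we are free to choose $N_{j-1}$ large in terms of $L_j$. Thus $n_{k+1}/n_k\geq q$ for all $k>N_1$. Deleting the first $N_1$ terms changes neither $\Sigma$ nor $\Sigma^*$.
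\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
We repeat the construction in the proof of Theorem~\ref{th1}, with the class $\CC$ in place of $\F$ and $\F^*$. The points of $K^{(r)}$ are now only required to satisfy $\Lambda(-x)=\Lambda(x)$ instead of~\eqref{adm}, and we use the second assertion of Lemma~\ref{lemmapeak1}. No other change is needed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co1}]
For irrational $x$, both discrepancies are unchanged if $x$ is replaced by $-x$. So $\Sigma$ and $\Sigma^*$ are even, and for a lacunary sequence they are bounded by~\eqref{philipp}. Conversely, let $g$ be even with $|g|\leq b$. The function $\Lambda_0=3b+g$ is even and takes its values in $[2b,4b]$, so it is admissible. Theorem~\ref{th2} with $\Lambda=\sqrt{\Lambda_0^2+2\Lambda_0}$ and $c=1$ yields a lacunary sequence with $\Sigma=\Sigma^*=3b+1+g$ almost everywhere.
\end{proof}

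\end{document}
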